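# Chains of congruences between elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two elliptic curves over a number field are joined by a chain of four congruences, modulo 2, 3, 2 and 3 in turn. The two inner congruences can be chosen to have the largest possible Galois image, and three congruences do not always suffice, even if arbitrary prime moduli are allowed. The main ingredient is a criterion for two cubic algebras to arise from the 2-torsion of a pair of 3-congruent elliptic curves.

## 1. Introduction

### 1.1. The main theorems

Two elliptic curves $E$ and $F$ are *$p$-congruent*, written $E\equiv_p F$, if $E[p]$ and $F[p]$ are isomorphic Galois modules. We say that $E$ has *large image at $p$* if the image of Galois in $\operatorname{Aut}(E[p])$ contains $\mathrm{SL}_2(\mathbf F_p)$. We prove the following in §5.

**Theorem A.** *Let $E$ and $E'$ be elliptic curves over a number field $K$. There are elliptic curves $E_1,E_2,E_3$ over $K$ such that:*

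1. $E\equiv_2E_1\equiv_3E_2\equiv_2E_3\equiv_3E'$.
2. *$E_2$ has large image at both $2$ and $3$.*

*Such chains exist for infinitely many values of $j(E_3)$.*

Passing to a congruent curve in order to change the prime is the 3–5 switch of Wiles [Wil95]. Switches between 2 and 3 appear in [AKT23] for elliptic curves and in [BCGP25] for abelian surfaces. A switch preserves one residual representation and controls the local behaviour and the image of another, but it does not prescribe the second representation.

Mazur [Maz98] asked whether a mod $p$ and a mod $q$ representation can be prescribed simultaneously for a newform, and Khare and Kiming [KK03] formulated a precise conjecture. Dieulefait and Pacetti [DP14] proposed the weaker Rayuela conjecture. It asks that any two odd absolutely irreducible two-dimensional residual representations of a totally real field be joined by a chain of congruent compatible systems, with a modularity lifting theorem available at each link.

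The general constructions of such chains [KW09, DP14] use modular forms, through potential modularity or through the connectedness of Hecke algebras [Maz77]. They do not apply over an arbitrary number field, and they do not keep the coefficient field equal to $\mathbf Q$. Chains of hypergeometric motives, as in [MPV26], also enlarge the coefficient field. These methods leave open whether repeated switches among elliptic curves alone lead from any curve to any other. We know of no earlier answer, even over $\mathbf Q$.

Theorem A answers this question, with the best possible length. Let $\Gamma_K$ be the graph whose vertices are the isomorphism classes of elliptic curves over $K$, two being adjacent if they are $p$-congruent for some prime $p$.

**Theorem B.** *For every number field $K$, the graph $\Gamma_K$ is connected, with diameter $4$ and radius $3$.*

Theorem A also has the following consequences.

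**Corollary C.** *Let $K$ be a number field.*

1. *Let $p,q\in\{2,3,5\}$, and let $\bar\rho:G_K\to\mathrm{GL}_2(\mathbf F_p)$ and $\bar\rho':G_K\to\mathrm{GL}_2(\mathbf F_q)$ have cyclotomic determinant. There is a chain as in Theorem A with $E[p]\simeq\bar\rho$ and $E'[q]\simeq\bar\rho'$.*
2. *Let $\mathcal C$ be a set of elliptic curves over $K$ which is stable under $2$-congruences and $3$-congruences with large image. If $\mathcal C$ contains one curve with large image at $2$ or at $3$, then it contains all such curves.*

Part (1) provides chains of the kind sought in [DP14], for these representations, over every number field. We do not claim that the links satisfy the hypotheses of a known lifting theorem, and no such theorem is available over a general number field (see [CG18] for conditional results). Part (2) shows that unrestricted lifting theorems at 2 and 3, for large image, would need only one modular curve as a starting point.

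### 1.2. The 2-torsion of 3-congruent curves

The elliptic curves with given 2-torsion and given 3-torsion are parametrized by twists of $X(6)$, which have genus one (see [RS99]). We instead prescribe the 2-torsion of *two* curves, and ask only that their 3-torsion agree.

The module $E[2]$ is equivalent to the étale cubic algebra $A(E)$ of its nonzero points. Let $A$ and $B$ be étale cubic algebras over a field $k$ of characteristic zero, with discriminants $d_A$ and $d_B$. Over $L=k(\zeta_3,\sqrt{d_A},\sqrt{d_B})$ we can write
$$A\otimes L\simeq L[x]/(x^3-a),\qquad B\otimes L\simeq L[x]/(x^3-b).$$
We call $A$ and $B$ *orthogonal* if the degree three symbol algebra $(a,b)$ over $L$ is split. This depends only on $A$ and $B$, since they determine the subgroups $\langle a\rangle$ and $\langle b\rangle$ of $L^\times/L^{\times3}$.

**Theorem D.** *The following are equivalent.*

1. *There are symplectically $3$-congruent elliptic curves $F,F'$ over $k$ with $A(F)\simeq A$ and $A(F')\simeq B$.*
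2. *$A$ and $B$ are orthogonal.*

*If these conditions hold and $k$ is a number field, then $F$ and $F'$ can be chosen to have large image at $3$.*

We show that condition (1) amounts to representing $A$ and $B$ by apolar binary cubic forms. These representations are parametrized by a cubic surface, which over $L$ is birational to a norm equation. To deduce Theorem A, we move $E'$ in its Hesse pencil until its cubic algebra becomes orthogonal to $A(E)$. Since the 3-torsion is constant in the pencil, this imposes conditions at only finitely many places.

### 1.3. An outline of the paper

§2 relates the Hesse pencil to apolarity. §3 studies the cubic surface and proves Theorem D. §4 records how inertia constrains a chain of congruences. §5 proves Theorems A and B and Corollary C. §6 contains some complements.

### 1.4. Notation and conventions

Throughout, $k$ is a field of characteristic zero and $K$ is a number field. A congruence is *symplectic* if it is given by an isomorphism preserving the Weil pairing. Since $\mathrm{GL}_2(\mathbf F_2)$ is the full permutation group of the three nonzero vectors, $E\equiv_2F$ if and only if $A(E)\simeq A(F)$.

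Binary forms are written in the variables $x,z$. A form is *separable* if it is nonzero and has no repeated zero in $\mathbf P^1(\bar k)$. The zeros of a separable cubic $f$ define an étale cubic algebra $A(f)$, and every étale cubic algebra arises in this way. The group $\mathrm{GL}_2(\bar k)$ acts transitively, with finite stabilizers, on separable cubics. For a $K$-algebra $A$ we put $A_v=A\otimes_KK_v$.

## 2. Binary cubic forms and the Hesse pencil

In this section we determine the 2-torsion of the curves that are symplectically 3-congruent to a given one. The invariant theory that we use is classical.

### 2.1. Apolarity

For $f=\sum f_ix^{3-i}z^i$ and $g=\sum g_ix^{3-i}z^i$, set
$$\langle f,g\rangle=f_0g_3-\tfrac13f_1g_2+\tfrac13f_2g_1-f_3g_0 .$$
This pairing is alternating and nondegenerate, and
$$\langle(ux+vz)^3,(u'x+v'z)^3\rangle=(uv'-vu')^3.\tag{2.1.1}$$
As cubes span the space of cubics, $\langle f\circ\gamma,g\circ\gamma\rangle=\det(\gamma)^3\langle f,g\rangle$ for $\gamma\in\mathrm{GL}_2$. We say that $f$ and $g$ are *apolar* if $\langle f,g\rangle=0$. The Hessian $H(f)=f_{xx}f_{zz}-f_{xz}^2$ satisfies $H(f\circ\gamma)=\det(\gamma)^2H(f)\circ\gamma$.

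**Lemma 2.1.2.** *Let $f$ be a separable cubic over $k$.*

1. *The forms $f$ and $H(f)$ are coprime.*
2. *A cubic is apolar to $f$ if and only if it equals $\lambda f+\ell H(f)$ for a scalar $\lambda$ and a linear form $\ell$. These are then unique.*
3. *If $-3\operatorname{disc}(f)$ is a square in $k$, then $f$ is $\mathrm{GL}_2(k)$-equivalent to $c(x^3+az^3)$ for some $a,c\in k^\times$.*

*Proof.* For (1) and (2) we may extend scalars and take $f=x^3+z^3$. Then $H(f)=36xz$ and $\langle f,g\rangle=g_3-g_0$, so both are clear.

The identity $\operatorname{disc}H(f)=-48\operatorname{disc}(f)$ holds for $x^3+z^3$. Both sides transform by $\det^6$, so it holds for every separable $f$. Under the hypothesis of (3), the two linear factors of $H(f)$ are therefore defined over $k$, and we take them as coordinates. Up to scaling and order, they are the coordinates over $\bar k$ in which $f=x^3+z^3$. Hence $f$ has no mixed terms. ∎

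### 2.2. The Hesse pencil

For a linear form $\ell$ and a cubic $f$, let $E(\ell,f)$ be the plane cubic
$$\ell(x,z)\,y^2=f(x,z).$$
It is singular if $\ell=0$ or $\ell\mid f$. Otherwise we may take $\ell=z$ and obtain the equation $y^2=f(x,1)$, with $f(x,1)$ of degree three. Thus $E(\ell,f)$ is smooth exactly when $\ell f$ is separable. In that case we take the flex $O=(0:1:0)$ as origin, and
$$A(E(\ell,f))\simeq A(f).$$
Every elliptic curve over $k$ has this form.

The *Hesse pencil* of a smooth plane cubic is the pencil spanned by the cubic and its Hessian. We use the following known facts.

**Proposition 2.2.1.** *Let $E=E(\ell,f)$ be smooth.*

1. *Every singular member of the Hesse pencil of $E$ is geometrically a union of three lines.*
2. *Every smooth member over $k$ has the same nine flexes as $E$ and, with origin $O$, is symplectically $3$-congruent to $E$. The $j$-invariant is not constant on the pencil.*
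3. *Every elliptic curve over $k$ that is symplectically $3$-congruent to $E$ is isomorphic to a member of the pencil defined over $k$.*

For the geometry of the pencil see [AD09, §2]. For the statements about congruences see [RS95], [Fis12, §13] and [ATT18].

**Proposition 2.2.2.** *Suppose that $\ell f$ is separable, and let $P$ be the $k$-span of $f$ and $\ell H(f)$.*

1. *For every separable $g\in P$ there is a linear form $m$ such that $E(m,g)$ is smooth and symplectically $3$-congruent to $E(\ell,f)$.*
2. *Every elliptic curve symplectically $3$-congruent to $E(\ell,f)$ is isomorphic to $E(m,g)$ for some $m$ and some separable $g\in P$.*

*Proof.* We may assume that $\ell=z$, so that $f_0\neq0$. The Hessian determinant of $G=zy^2-f$ is $2zH(f)+4y^2f_{xx}$. Hence
$$sG-\tfrac t2\operatorname{Hess}(G)=(sz-2tf_{xx})\,y^2-\bigl(sf+tzH(f)\bigr).$$
The members of the Hesse pencil are therefore the curves $E(m,g)$ with
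$$m=sz-2tf_{xx},\qquad g=sf+tzH(f),\qquad (s,t)\ne(0,0).$$

By Proposition 2.2.1, it remains to show that $E(m,g)$ is smooth whenever $g$ is separable. The forms $z$ and $f_{xx}=6f_0x+2f_1z$ are independent, so $m\ne0$. If $E(m,g)$ were singular, we would have $g=mq$ with $q$ a separable quadratic form. The curve would then contain the smooth conic $y^2=q$, contradicting Proposition 2.2.1(1). ∎

### 2.3. Varying the 2-torsion

**Lemma 2.3.1.** *Suppose that $\ell f$ is separable, and put $g_t=tf+\ell H(f)$.*

1. *The Galois group of $g_t$ over $\bar k(t)$ is $S_3$.*
2. *There is $t_0\in k$ such that $g_{t_0}$ is separable and has a zero in $\mathbf P^1(k)$.*

*Proof.* By Lemma 2.1.2(1), the map $\varphi=-\ell H(f)/f:\mathbf P^1\to\mathbf P^1$ has degree three. Its fibre over $t$ is the zero scheme of $g_t$, so the Galois group is transitive.

If the group were cyclic, then $\varphi$ would have two totally ramified points, by the Riemann–Hurwitz formula. The span of $f$ and $\ell H(f)$ would then contain the cubes of two independent linear forms. These pair nontrivially by (2.1.1), whereas the pairing vanishes on this span by Lemma 2.1.2(2). This proves (1).

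For (2), take $t_0=\varphi(w)$, where $w\in\mathbf P^1(k)$ lies neither over $\infty$ nor over a branch point. ∎

## 3. A cubic surface

In §3.1 we decide when two cubic algebras can be represented by apolar forms. In §3.2 we deduce Theorem D, and in §3.3 we express orthogonality in local terms.

### 3.1. Rational points

Let $f,g$ be separable cubics over $k$. For a $2\times 2$ matrix $\gamma$, write
$$g\circ\gamma=g(\alpha x+\beta z,\ \alpha'x+\beta'z).$$
The equation $\langle f,g\circ\gamma\rangle=0$ is cubic in the four entries of $\gamma$, and defines a surface $S=S(f,g)\subset\mathbf P^3_k$. Scaling $f$ or $g$, or replacing them by equivalent forms, changes $S$ by a linear isomorphism.

Let $L$ be the field attached in §1.2 to $A(f)$ and $A(g)$. By Lemma 2.1.2(3), over $L$ we may take $f=x^3+az^3$ and $g=x^3+bz^3$. Then $S_L$ has the equation
$$\beta^3+b\beta'^3=a(\alpha^3+b\alpha'^3).\tag{3.1.1}$$
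In particular, $S$ is a smooth cubic surface.

The relation between (3.1.1) and a norm equation is classical (see [Sel53]). The descent step below is the chord construction of Segre and Manin [Man86], combined with Weil restriction as in [Kol02].

**Proposition 3.1.2.** *The following are equivalent.*

1. *$A(f)$ and $A(g)$ are orthogonal.*
2. *$S(k)\neq\emptyset$.*
3. *For some $N$ there is a dominant rational map $\mathbf A^N_k\dashrightarrow S$ with geometrically integral generic fibre.*

*Proof.* Put $R=L[\theta]/(\theta^3-b)$, with norm $\mathrm N:R\to L$. Condition (1) says that $a\in\mathrm N(R^\times)$, and (3.1.1) reads
$$\mathrm N(\beta+\beta'\theta)=a\,\mathrm N(\alpha+\alpha'\theta).$$

Since $k$ is infinite, (3) implies (2).

Assume (2). If $b$ is a cube in $L$, every element of $L^\times$ is a norm. Otherwise $R$ is a field. At a point of $S(L)$, neither $\alpha+\alpha'\theta$ nor $\beta+\beta'\theta$ can then vanish, and their quotient exhibits $a$ as a norm. So (2) implies (1).

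Assume (1). We first show that $S_L$ is rational. Let $T$ be the affine surface of elements $u=u_0+u_1\theta+u_2\theta^2$ with $\mathrm N(u)=a$, and consider
$$S_L\dashrightarrow T,\qquad u=\frac{\beta+\beta'\theta}{\alpha+\alpha'\theta}.$$
The coefficient of $\theta^2$ in $u(\alpha+\alpha'\theta)$ is $u_2\alpha+u_1\alpha'$. Hence this map is birational, with inverse given by
$$\alpha+\alpha'\theta=u_1-u_2\theta,\qquad \beta+\beta'\theta=u\,(u_1-u_2\theta).$$
Choose $u^*\in T(L)$, and let $\sigma$ be the automorphism $\theta\mapsto\zeta_3\theta$ of $R$. By Hilbert's Theorem 90, $r\mapsto u^*r/\sigma(r)$ is a birational map from the projective plane $\mathbf P(R)$ to $T$. Thus $S_L$ is rational, and (3) holds over $L$.

The extension $L/k$ is a tower of quadratic extensions. It therefore suffices to show that if $k_2/k_1$ is a step in this tower and (3) holds over $k_2$, then it holds over $k_1$.

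Let $h:\mathbf A^N_{k_2}\dashrightarrow S_{k_2}$ be as in (3). Its Weil restriction is a map
$$\mathbf A^{2N}_{k_1}\dashrightarrow\operatorname{Res}_{k_2/k_1}S_{k_2}.$$
Over $k_2$ this is the product of $h$ and its conjugate, so it is dominant with geometrically integral generic fibre.

For general $P,Q\in S$, let $c(P,Q)$ be the third point of $S$ on the line $PQ$. The map $c$ is symmetric, and $\operatorname{Res}_{k_2/k_1}S_{k_2}$ is the twist of $S\times S$ by the exchange of factors. So $c$ induces a map
$$\operatorname{Res}_{k_2/k_1}S_{k_2}\dashrightarrow S_{k_1}.$$
The birational involution $(P,Q)\mapsto(P,c(P,Q))$ of $S\times S$ identifies $c$ with the second projection. Hence this map is also dominant with geometrically integral generic fibre. The composite of the two maps has the same property, because a tower of regular field extensions is regular. ∎

### 3.2. Proof of Theorem D

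Suppose that (1) holds, and write $F=E(\ell,f)$. By Proposition 2.2.2(2), $F'\simeq E(m,g)$ with $g$ in the span of $f$ and $\ell H(f)$. By Lemma 2.1.2(2), the identity matrix is a point of $S(f,g)$. Proposition 3.1.2 now shows that $A\simeq A(f)$ and $B\simeq A(g)$ are orthogonal.

Conversely, suppose that $A=A(f)$ and $B=A(g)$ are orthogonal. Let $X$ be the open subset of the affine cone over $S(f,g)$ on which $\det\gamma\neq0$ and $g\circ\gamma$ is coprime to $f$. By Lemma 2.1.2(2), on $X$ we have
$$g\circ\gamma=\lambda_\gamma f+\ell_\gamma H(f),$$
where $\lambda_\gamma$ and the coefficients of $\ell_\gamma$ are regular functions. Coprimality implies that $\ell_\gamma\ne0$ and $\ell_\gamma\nmid f$. The curves $E(\ell_\gamma,f)$ therefore form an elliptic curve $\mathcal E$ over $X$.

The variety $X$ is nonempty. Indeed, if $\ell f$ is separable, then for all but finitely many $\epsilon$ the form $f+\epsilon\ell H(f)$ is separable and coprime to $f$. It equals $g\circ\gamma$ for some $\gamma\in\mathrm{GL}_2(\bar k)$.

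Thus $X$ is smooth and birational to $S\times\mathbf A^1$. By Proposition 3.1.2 there is a dominant morphism $h:U\to X$ with geometrically integral generic fibre, where $U$ is a nonempty open subset of an affine space. In particular $X(k)\neq\emptyset$.

For $\gamma\in X(k)$, put $F=\mathcal E_\gamma$. Proposition 2.2.2(1) gives a curve $F'=E(m,g\circ\gamma)$ that is symplectically 3-congruent to $F$. We have $A(F)\simeq A$ and $A(F')\simeq B$, which proves (1).

Now suppose that $k$ is a number field, and embed it in $\mathbf C$.

**Lemma 3.2.1.** *The monodromy group of $\mathcal E[3]$ over $X(\mathbf C)$ is $\mathrm{SL}_2(\mathbf F_3)$.*

*Proof.* The map $\gamma\mapsto g\circ\gamma$ from $\mathrm{GL}_2(\mathbf C)$ to the space of separable cubics is a covering map, so it has a section near $f$. Hence there is a ball $D$ about $0$ in the space of linear forms, and a continuous map $\ell\mapsto\gamma(\ell)$ on $D$, with
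$$g\circ\gamma(\ell)=f+\ell H(f).$$
Let $V$ be the set of $\ell$ for which $\ell f$ is separable. This map sends $D\cap V$ into $X(\mathbf C)$, and pulls $\mathcal E$ back to the family $E(\ell,f)$. Since $V$ is a cone, the inclusion $D\cap V\subset V$ is a homotopy equivalence. It is therefore enough to treat the family $E(\ell,f)$ over $V$.

Choose coordinates with $f=xz(x-z)$, and restrict to $\ell=x-tz$. Putting $z=1$ and $w=(x-t)y$ gives the Legendre family
$$w^2=x(x-1)(x-t).$$
In a suitable basis, its monodromy on $H_1$ contains $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The reductions of these matrices generate $\mathrm{SL}_2(\mathbf F_3)$. ∎

By the lemma, the Galois group of $\mathcal E[3]$ over $k(X)$ contains $\mathrm{SL}_2(\mathbf F_3)$. Since $k(X)$ is algebraically closed in $k(U)$, the Galois group over $k(U)$ is the same. Hilbert's irreducibility theorem gives $u\in U(k)$ such that $\mathcal E_{h(u)}$ has large image at $3$. Taking $\gamma=h(u)$ completes the proof of Theorem D. ∎

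### 3.3. A local criterion

**Proposition 3.3.1.** *Let $A,B$ be étale cubic algebras over $K$. Call a place $v$ exceptional if $A_v$ and $B_v$ are non-isomorphic fields.*

1. *If no place is exceptional, then $A$ and $B$ are orthogonal.*
2. *If some place $v\nmid3$ is exceptional, then they are not orthogonal.*

*Proof.* Let $w$ be a place of $L$ above $v$. If $A_v$ is not a field, it has a factor $K_v$, so $a$ is a cube in $L_w$. The same applies to $B_v$ and $b$. If $A_v\simeq B_v$, then $a$ and $b$ generate the same subgroup of $L_w^\times/L_w^{\times3}$. The cubic symbol is bilinear and alternating, so $(a,b)$ splits over $L_w$ in each case. Part (1) follows from the Albert–Brauer–Hasse–Noether theorem.

Now let $v\nmid3$ be exceptional. The degree $[L_w:K_v]$ is a power of $2$, so $A_v\otimes L_w$ and $B_v\otimes L_w$ are fields.

Suppose that both are isomorphic to the same extension $M$ of $L_w$. As $M/L_w$ is Galois, every field factor of $A_v\otimes_{K_v}B_v$ embeds in $M$, and so has degree $3$ or $6$ over $K_v$. The degrees add up to $9$, so some factor has degree $3$. This gives $A_v\simeq B_v$, a contradiction.

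Thus $a$ and $b$ are independent in $L_w^\times/L_w^{\times3}$, a group of order $9$. The Hilbert symbol on this group is alternating and nondegenerate, so $(a,b)$ does not split over $L_w$. ∎

## 4. Inertia along a chain

The results of this section are used both to construct chains and to bound their length from below.

### 4.1. Curves of type 3 and type 4

Let $v\nmid6$ be a finite place of $K$ with inertia group $I_v$, let $E$ be an elliptic curve over $K_v$, and let $p$ be a prime with $v\nmid p$. We recall the following from [ST68, §2] and [Ser72, §§1.12, 5.6].

- If $v(j(E))\geq0$, then $I_v$ acts on $T_pE$ through a cyclic subgroup of $\mathrm{SL}_2(\mathbf Z_p)$ of order $e=12/\gcd(12,v(\Delta_E))\in\{1,2,3,4,6\}$. This subgroup acts faithfully on $E[p]$ if $p\ge3$. The reduction is good if and only if $e=1$.
- If $v(j(E))<0$, then $E$ is a quadratic twist of a Tate curve. So $E[p]$ is reducible, and all eigenvalues of $I_v$ on $T_pE$ are $\pm1$.

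We say that $E$ has *type 3* at $v$ if $v(j(E))\ge0$ and $3\mid e$, and *type 4* if $v(j(E))\ge0$ and $e=4$. For a uniformizer $\varpi$, the curve $y^2=x^3+\varpi^2$ has type 3 and the curve $y^2=x^3+\varpi x$ has type 4. Both conditions are open in the Weierstrass coefficients.

**Lemma 4.1.1.**

1. *If $p\ne3$, then $E$ has type 3 if and only if some element of $I_v$ has an eigenvalue of order $3$ on $E[p]$. If $E$ has type 3, then the image of $I_v$ on $E[3]$ has order divisible by $3$.*
2. *If $p\neq2$, then $E$ has type 4 if and only if some element of $I_v$ has an eigenvalue of order $4$ on $E[p]$. If $E$ has type 4, then $E[2]$ is ramified.*
3. *If $E[2]$ is unramified and irreducible, then $I_v$ acts on $E[3]$ through $\pm1$.*
4. *If $E[3]$ is unramified and irreducible, then $E$ has good reduction.*

*Proof.* In type 3, some element of $I_v$ has characteristic polynomial $X^2+X+1$ on $T_pE$. In all other cases the eigenvalues are fourth roots of unity. Together with faithfulness on $E[3]$, this proves (1).

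In type 4, some element has characteristic polynomial $X^2+1$. In all other cases the eigenvalues are sixth roots of unity. Moreover $e=4$ forces $v(\Delta_E)$ to be odd, while $\sqrt{\Delta_E}\in K_v(E[2])$. This proves (2).

In (3) and (4), irreducibility implies $v(j(E))\ge0$. In (3), parts (1) and (2) then give $e\le2$. In (4), faithfulness gives $e=1$. ∎

### 4.2. The order of the moduli

**Lemma 4.2.1.** *Let $F_0\equiv_{p_1}F_1\equiv_{p_2}\cdots\equiv_{p_n}F_n$ be a chain over $K$, and let $v\nmid6p_1\cdots p_n$ be a place of good reduction for $F_n$.*

1. *If $F_0$ has type 3 at $v$, then $p_i=3$ for some $i<n$.*
2. *If $F_0$ has type 4 at $v$, then $p_i=2$ for some $i<n$.*

*Proof.* Suppose that $F_0$ has type 3 and that $p_i\neq3$ for all $i<n$. By Lemma 4.1.1(1), $F_{n-1}$ has type 3, and $F_{n-1}[p_n]$ is then ramified whether or not $p_n=3$. But $F_n[p_n]$ is unramified, a contradiction. Part (2) follows in the same way from Lemma 4.1.1(2). ∎

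## 5. Proofs of the main theorems

### 5.1. Proof of Theorem A

We first choose $E_3$. This step combines approximation with Hilbert irreducibility, as in the switching arguments of [Wil95, Ch. 5] and [BCGP25, §9.4]. We use the fact that, for any finite set $\Sigma$ of places, the complement of a thin subset of $K$ is dense in $\prod_{v\in\Sigma}K_v$ (see [Ser08, §§3.4–3.5]).

Let $\Sigma$ consist of the places dividing $6$ and the places of bad reduction of $E$ or $E'$. Write $E'=E(\ell,f)$, and let $g_t$ and $t_0$ be as in Lemma 2.3.1. If $t$ is close enough to $t_0$ in $K_v$, then $g_t$ has a zero in $\mathbf P^1(K_v)$. So there are infinitely many $t\in K$ such that:

- $g_t$ is separable, with Galois group $S_3$ over $K$;
- $g_t$ has a zero in $\mathbf P^1(K_v)$ for every $v\in\Sigma$.

For such a $t$, let $E_3=E(m,g_t)$ be the member of the Hesse pencil given by Proposition 2.2.2. Then $E_3\equiv_3E'$, and $E_3$ has large image at $2$. As $t$ varies, $j(E_3)$ takes infinitely many values.

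Put $A=A(E)$ and $B=A(E_3)$. We claim that no place is exceptional for $A$ and $B$.

If $v$ is archimedean or lies in $\Sigma$, then $B_v$ is not a field. Let $v$ be any other place. Then $E_3[3]\simeq E'[3]$ is unramified at $v$. By Lemma 4.1.1(1), $E_3$ does not have type 3 at $v$, and so the image of $I_v$ on $E_3[2]$ has no element of order $3$. Hence $B_v$ is unramified if it is a field. The algebra $A_v$ is also unramified, since $E$ has good reduction at $v$. As $K_v$ has only one unramified cubic extension, the claim follows.

By Proposition 3.3.1, $A$ and $B$ are orthogonal. Theorem D gives curves $E_1\equiv_3E_2$, with large image at $3$, such that $A(E_1)\simeq A$ and $A(E_2)\simeq B$. Thus $E\equiv_2E_1$ and $E_2\equiv_2E_3$. The last congruence shows that $E_2$ also has large image at $2$. ∎

### 5.2. Proof of Theorem B

*Upper bounds.* Theorem A shows that the diameter is at most $4$. If $E$ has a $K$-rational point of order $2$, then $A(E)$ is orthogonal to every étale cubic algebra. By Theorem D, every $E'$ then lies on a chain $E\equiv_2E_1\equiv_3E_2\equiv_2E'$. So the radius is at most $3$.

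For the lower bounds, note that a chain can be lengthened by repeating a curve. All places chosen below have distinct residue characteristics, each at least $5$.

*The radius is at least 3.* Given $E$, choose six places of good reduction for $E$. By weak approximation there is a curve $E'$ with type 3 at three of them and type 4 at the other three.

Suppose that $E'\equiv_{p_1}F\equiv_{p_2}E$. At least one place of each kind does not divide $p_1p_2$. Lemma 4.2.1 then gives both $p_1=3$ and $p_1=2$, which is impossible.

*The diameter is at least 4.* Over a prime field $\mathbf F_r$ with $r\ge5$ there is an elliptic curve with irreducible 2-torsion, defined by an irreducible cubic. There is also one with irreducible 3-torsion. Indeed, every integer of absolute value at most $2\sqrt r$ is the trace of Frobenius of an elliptic curve over $\mathbf F_r$ [Deu41]. We take trace $0$ if $r\equiv1\pmod3$ and trace $1$ if $r\equiv2\pmod3$.

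Choose sets $\Sigma_1,\dots,\Sigma_4$, each consisting of four places of degree one. By weak approximation there are curves $E,E'$ over $K$ with the following local behaviour.

| Places | $E$ | $E'$ |
|---|---|---|
| $\Sigma_1$ | type 3 | good, with irreducible 2-torsion |
| $\Sigma_2$ | type 4 | good, with irreducible 3-torsion |
| $\Sigma_3$ | good | type 3 |
| $\Sigma_4$ | good | type 4 |

Suppose that $E\equiv_{p_1}F_1\equiv_{p_2}F_2\equiv_{p_3}E'$. Each $\Sigma_i$ contains a place not dividing $p_1p_2p_3$. Applying Lemma 4.2.1 to the chain and to its reverse gives
$$\{p_1,p_2\}=\{p_2,p_3\}=\{2,3\}.$$
So the moduli are $(2,3,2)$ or $(3,2,3)$.

In the first case, take $v\in\Sigma_1$. By Lemma 4.1.1(1), $F_1$ has type 3, so the image of $I_v$ on $F_1[3]$ has order divisible by $3$. By Lemma 4.1.1(3), $I_v$ acts on $F_2[3]$ through $\pm1$. This contradicts $F_1\equiv_3F_2$.

In the second case, take $v\in\Sigma_2$. By Lemma 4.1.1(2), $F_1$ has type 4, so $F_1[2]$ is ramified. By Lemma 4.1.1(4), $F_2$ has good reduction. This contradicts $F_1\equiv_2F_2$. ∎

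### 5.3. Proof of Corollary C

For $p\le5$, every representation $G_K\to\mathrm{GL}_2(\mathbf F_p)$ with cyclotomic determinant is the $p$-torsion of an elliptic curve over $K$ (see [SBT97, §1] and [AKT23, §9]). Part (1) therefore follows from Theorem A.

For (2), let $F$ be a curve with large image at both $2$ and $3$, such as the curve $E_2$ of Theorem A. If $E$ has large image at $2$, apply Theorem A to $(E,F)$. If it has large image at $3$, apply Theorem A to $(F,E)$. In either case all four congruences have large image, so $E\in\mathcal C$ if and only if $F\in\mathcal C$. ∎

## 6. Complements

### 6.1. Other fields

If the condition on images is dropped, no arithmetic is needed.

**Proposition 6.1.1.** *Any two elliptic curves $E,E'$ over a field of characteristic zero lie on a chain $E\equiv_2E_1\equiv_3E_2\equiv_2E_3\equiv_3E'$.*

*Proof.* By Lemma 2.3.1(2) and Proposition 2.2.2, there is a curve $E_3\equiv_3E'$ with a rational point of order $2$. Then $A(E_3)$ is orthogonal to $A(E)$, and Theorem D applies. ∎

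**Remark 6.1.2.** If congruence is weakened to isomorphism of semisimplifications, connectedness follows from the first sentence of this proof, since all curves with a rational point of order $2$ become congruent. The resulting chain passes through a reducible representation. Theorem A avoids this, and Theorem B concerns isomorphisms of the torsion modules themselves.

### 6.2. Both primes are needed

**Proposition 6.2.1.** *Let $\mathcal P$ be a set of primes that omits $2$ or $3$, and keep only the edges of $\Gamma_K$ given by primes in $\mathcal P$. The resulting graph has infinite diameter. If $\mathcal P$ is finite, it is disconnected.*

*Proof.* Suppose that $2\notin\mathcal P$, and fix a curve $E'$. Choose $E$ with type 4 at $n+1$ places of good reduction for $E'$, of distinct residue characteristics at least $5$. By Lemma 4.2.1(2), no chain of length at most $n$ with moduli in $\mathcal P$ joins $E$ to $E'$. If $\mathcal P$ is finite, one such place with residue characteristic outside $\mathcal P$ excludes chains of every length. If $3\notin\mathcal P$, use type 3 instead. ∎

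### 6.3. Semistable curves over $\mathbf Q$

**Proposition 6.3.1.** *Any two semistable elliptic curves $E,E'$ over $\mathbf Q$ lie on a chain $E\equiv_2E_1\equiv_3E_2\equiv_2E'$ in which $E_1$ has large image at $3$.*

*Proof.* By Theorem D and Proposition 3.3.1, it suffices to show that no prime $r$ is exceptional for $A(E)$ and $A(E')$.

For odd $r$, inertia acts unipotently on the 2-torsion of a semistable curve. So its cubic algebra over $\mathbf Q_r$ is unramified if it is a field.

For $r=2$, a curve with ordinary or multiplicative reduction has a $\mathbf Q_2$-rational point of order $2$. A curve with supersingular reduction gives a totally ramified cubic extension of $\mathbf Q_2$ [Ser72, §1.11], and every such extension is isomorphic to $\mathbf Q_2(\sqrt[3]2)$.

At every prime, then, the two algebras are isomorphic whenever both are fields. ∎
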